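# A short proof of the permanence theorem for birational derived splinters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu proved that being a birational derived splinter is a local property, and that it passes to cyclically pure subrings, Noetherian direct limits and étale algebras. We give a short proof of all four statements. The first three come from one obstruction module, which is functorial for all ring maps and commutes with direct limits. The fourth comes from Gauss's lemma. No flattening, compactification, spreading out of schemes or approximation by perfect complexes is used.

## 1. Introduction

Write $R\Gamma(X)$ for $R\Gamma(X,\mathcal O_X)$. A reduced Noetherian ring $A$ is a *birational derived splinter* (BDS) if $A\to R\Gamma(X)$ splits in $D(A)$ for every proper birational morphism $X\to\operatorname{Spec}A$. Here a birational morphism is one that induces a bijection on generic points and isomorphisms on their local rings. A ring map $A\to B$ is *cyclically pure* if $A/I\to B/IB$ is injective for every ideal $I$.

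We reprove the following theorem in full.

**Theorem A** (Lyu [L, Theorem 1.1]).

1. *A Noetherian ring is a BDS if and only if all its localizations at prime ideals are, and if and only if all its localizations at maximal ideals are.*
2. *If $A\to B$ is cyclically pure and $B$ is a BDS, then $A$ is Noetherian and is a BDS.*
3. *A Noetherian ring that is a direct limit of BDSs is a BDS.*
4. *An étale algebra over a BDS is a BDS.*

There is no hypothesis on characteristic or excellence, and the transition maps in (3) are arbitrary.

### Previous proofs

Lyu singles out (3) as the hardest part. He introduces a class of "M-morphisms" and spreads them out to a finite stage. He then reduces splitting to factorizations through perfect complexes, and descends those factorizations to a finite stage [L, §§2.3 and 4].

His proofs of (1) and (4) use Nagata compactification. Part (4) also uses Zariski's main theorem and Raynaud–Gruson flattening. His proof of (2) uses Hochster's theorem on cyclic purity [H], a reduction to maps that preserve nonzerodivisors, and a splitting theorem over the completion.

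Diembeck [D] has since proved extensions to a numerical invariant introduced in [DLMV]. He treats localization with blowups, and he proves descent along pure maps that preserve nonzerodivisors. His direct limit theorem [D, Theorem 6.8] again tests against a perfect complex at a finite stage. He also strengthens (4) to smooth and regular ascent [D, Theorem 3.1 and Corollary 3.3], using flattening and a splitting criterion of Bhatt.

### What is new

The contribution is the proof. It makes three simplifications.

* **Direct limits.** We use the Čech complex of the disjoint union of a blowup and its centre. This gives an obstruction module that is defined for all rings, is functorial for all ring maps, and commutes with direct limits. Part (3) becomes the statement that a direct limit of zero modules is zero. We never have to check that a base change remains birational.
* **Cyclic purity.** The same functoriality gives (2) without localizing or completing the target. The case of Hochster's theorem that we need is proved in a few lines (Lemma 3).
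* **Étale maps.** In an étale extension of Noetherian normal domains, every nonzero ideal divides a nonzero extended ideal (Lemma 4). This consequence of Gauss's lemma replaces flattening.

Several ingredients are known. The reduction to blowups appears in [MMRS, §3] and [DLMV, §2]. A blowup together with its centre is the basic cover of the cdh topology. Our obstruction module is a variant of the Hironaka and birational pre-closures of [EMRS] and [MMRS]. Testing it on injective hulls adapts the classical test for purity, and related criteria appear in [MMRS, §3] and [D, Theorem 9.5]. The use of contents of polynomials in Lemma 4 goes back to Kronecker.

Section 6 gives a short proof of Lyu's other characteristic-free main result, [L, Theorem 1.3]. We do not treat his results on $F$-pure rings or Diembeck's extensions.

### Background

We use Čech cohomology, finiteness of coherent cohomology, flat base change and the universal property of blowups. We also use the following textbook facts.

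* **(F1) Chow's lemma.** If $X$ is proper over a Noetherian ring $A$, there are a closed subscheme $X'\subseteq\mathbf P^n_A$ and an $A$-morphism $X'\to X$ that is an isomorphism over a dense open subset of $X$ [St, Tag 0200].
* **(F2) Normality.** A reduced Noetherian ring that is integrally closed in its total ring of fractions is a finite product of normal domains. An étale algebra over any normal ring is normal [St, Tags 030C and 033C]. A normal Noetherian local ring is a field, is a discrete valuation ring, or has depth at least $2$ [M, Theorem 23.8].
* **(F3) Injective hulls.** Let $\mathfrak m$ be a maximal ideal of a Noetherian ring $A$. The injective hull $E(A/\mathfrak m)$ is also the injective hull of $A/\mathfrak m$ over $A_{\mathfrak m}$. Each of its elements is killed by a power of $\mathfrak m$ [M, Theorem 18.4].
* **(F4) Integral closure of ideals.** The integral closure of $A[It]$ in $A[t]$ is $\bigoplus_{n\ge0}\overline{I^n}t^n$. If $A$ is Noetherian, then $(\bar I)^{r+1}=I(\bar I)^r$ for some $r\ge 0$ [SH, Proposition 5.2.1 and Corollary 1.2.5].

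Finally, if $Y\to X$ is a morphism of $A$-schemes, then $A\to R\Gamma(Y)$ factors through $R\Gamma(X)$. Hence

$$A\to R\Gamma(Y)\text{ splits}\quad\Longrightarrow\quad A\to R\Gamma(X)\text{ splits}.\tag{$*$}$$

## 2. The obstruction module

Let $A$ be any ring. Let $\mathbf a=(a_0,\dots,a_n)$ be a tuple in $A$, generating an ideal $I$. Put $\operatorname{Bl}_I=\operatorname{Proj}A[It]$. Let $\check C$ be the alternating Čech complex of its structure sheaf for the affine cover by the sets $D_+(a_jt)$. Define

$$C(A,\mathbf a)=\check C\oplus A/I,$$

with $A/I$ in degree $0$. This complex computes $R\Gamma(\operatorname{Bl}_I\sqcup\operatorname{Spec}A/I)$. It has a unit map $u\colon A\to C(A,\mathbf a)$ given by $1\mapsto(1,1)$.

For an $A$-module $M$, let $P(A,M)$ be its canonical free resolution. To construct it, map the free $A$-module on the *set* $M$ onto $M$, do the same for the kernel, and continue. The unit map defines a submodule

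$$N(A,\mathbf a,M)=\ker\Big(M\longrightarrow H^0\big(P(A,M)\otimes_A C(A,\mathbf a)\big)\Big).$$

The target here is $H^0(M\otimes_A^{\mathbf L}C(A,\mathbf a))$.

A *morphism of triples* $(A,\mathbf a,M)\to(B,\mathbf b,M')$ is a ring map $A\to B$ carrying $\mathbf a$ to $\mathbf b$, together with an $A$-linear map $M\to M'$. We often write $\mathbf a$ for its image in $B$.

**Lemma 1.** *The submodule $N(A,\mathbf a,M)\subseteq M$ is functorial in the triple and commutes with direct limits of triples.*

*Proof.* The ring $A[It]$ is the image of the map $A[x_0,\dots,x_n]\to A[t]$ with $x_j\mapsto a_jt$. The terms of $\check C$ are finite sums of degree-zero parts of its localizations at products of the $a_jt$. Thus $N$ is built from the triple using polynomial rings, free modules on sets, images, kernels, cokernels, localizations, graded pieces, direct sums and tensor products. Each of these operations is functorial and commutes with direct limits, also when the base ring varies. ∎

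**Proposition 2.** *For a Noetherian ring $A$, the following are equivalent.*

* (a) *$A$ is a BDS.*
* (b) *$u\colon A\to C(A,\mathbf a)$ splits in $D(A)$ for every $\mathbf a$.*
* (c) *$N(A,\mathbf a,M)=0$ for every $\mathbf a$ and every $M$.*
* (d) *$N(A,\mathbf a,E(A/\mathfrak m))=0$ for every $\mathbf a$ and every maximal ideal $\mathfrak m$.*

*Such a ring is a finite product of normal domains.*

*Proof.* Let $K$ be the total ring of fractions of $A$.

(a)⇒(b). Suppose $a/s\in K$ is integral over $A$. The finite birational extension $A\subseteq A[a/s]$ has an $A$-linear retraction $\rho$. Since $s\rho(a/s)=a$, we get $a/s\in A$. So $A$ is a finite product of normal domains.

Each factor is a BDS, since a proper birational morphism to one component extends by the identity on the others. We may therefore assume that $A$ is a domain. If $I=0$, the summand $A/I$ splits $u$. If $I\ne0$, then $\operatorname{Bl}_I\to\operatorname{Spec}A$ is proper and birational, so the summand $\check C$ splits $u$.

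(b)⇒(a). If $a$ is nilpotent, then $C(A,(a))=A/aA$, and (b) forces $a=0$. Thus $A$ is reduced and $K$ is a finite product of fields.

Let $X\to\operatorname{Spec}A$ be proper and birational, and choose $X'\subseteq\mathbf P^n_A$ as in (F1). The generic points of $X$ form a $K$-point, which lifts to $X'$. Clear denominators to write this lift as $(a_0:\dots:a_n)$, where the $a_j\in A$ generate an ideal $I$ with $IK=K$. Every homogeneous equation of $X'$ vanishes at $\mathbf a$, so it lies in the kernel of $A[x_0,\dots,x_n]\to A[It]$. Hence $\operatorname{Bl}_I\subseteq X'$, and we obtain an $A$-morphism $\operatorname{Bl}_I\to X$.

Since $I$ contains a nonzerodivisor, $\operatorname{Hom}_A(A/I,A)=0$. A retraction of $u$ therefore restricts to a retraction of $A\to\check C\simeq R\Gamma(\operatorname{Bl}_I)$. Now apply $(*)$.

(b)⇒(c) follows by applying $H^0(M\otimes^{\mathbf L}_A-)$, and (c)⇒(d) is trivial.

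(d)⇒(b). The complex $C=C(A,\mathbf a)$ is bounded and has finitely generated cohomology. Choose a quasi-isomorphism $F\to C$, with $F$ a bounded above complex of finite free modules. Put $F^\vee=\operatorname{Hom}_A(F,A)$. Composition with $u$ gives a map

$$\epsilon\colon H^0(F^\vee)=\operatorname{Hom}_{D(A)}(C,A)\longrightarrow A.$$

If $u$ does not split, the image $\mathfrak t$ of $\epsilon$ lies in a maximal ideal $\mathfrak m$. Put $E=E(A/\mathfrak m)$. We have $E\otimes_AF\cong\operatorname{Hom}_A(F^\vee,E)$, and $\operatorname{Hom}_A(-,E)$ is exact. So the map $E\to H^0(E\otimes^{\mathbf L}_AC)$ is $\operatorname{Hom}_A(\epsilon,E)$. Its kernel is $\operatorname{Hom}_A(A/\mathfrak t,E)\neq0$, contrary to (d). ∎

## 3. Direct limits and localization

**Proof of Theorem A(3).** Let $A=\varinjlim A_i$ be Noetherian, with each $A_i$ a BDS. Let $\mathbf a$ be a tuple in $A$ and let $M$ be an $A$-module. Lift $\mathbf a$ to some $A_{i_0}$, and regard $M$ as a module over each $A_i$. By Lemma 1 and Proposition 2,

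$$N(A,\mathbf a,M)=\varinjlim_{i\ge i_0}N(A_i,\mathbf a,M)=0 .$$

So $A$ satisfies (c). ∎

**Proof of Theorem A(1).** Let $A$ be a BDS and let $\mathfrak p$ be a prime. After multiplication by a unit, any tuple in $A_{\mathfrak p}$ comes from a tuple $\mathbf a$ in $A$, and this scaling does not change the complex. Since $C(A_{\mathfrak p},\mathbf a)=C(A,\mathbf a)_{\mathfrak p}$, condition (b) passes to $A_{\mathfrak p}$.

Conversely, suppose $A_{\mathfrak m}$ is a BDS for every maximal ideal $\mathfrak m$. For $E=E(A/\mathfrak m)$, functoriality gives $N(A,\mathbf a,E)\subseteq N(A_{\mathfrak m},\mathbf a,E)=0$. So $A$ satisfies (d). ∎

## 4. Cyclically pure subrings

The next statement is a special case of results of Hochster [H]. We prove it directly.

**Lemma 3.** *Let $\mathfrak m$ be a maximal ideal of a normal Noetherian ring $A$. Then $E=E(A/\mathfrak m)$ is a directed union of cyclic submodules.*

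*Proof.* We show that any two elements $e,e'\in E$ lie in a cyclic submodule. By (F3), the $A$-submodules and $A_{\mathfrak m}$-submodules of $E$ coincide. So assume that $A$ is local, with fraction field $K$. If $A$ is a field or a discrete valuation ring, then $E$ is $K$ or $K/A$ respectively, and its submodules form a chain.

Otherwise there is a regular sequence $x,y\in\mathfrak m$. Replacing $x$ and $y$ by powers, we may assume that both kill $e$ and $e'$. The relations between $x$ and $y$ are generated by $(y,-x)$, and $ye-xe'=0$. Hence there is a linear map $(x,y)\to E$ with $x\mapsto e$ and $y\mapsto e'$. By injectivity it extends to $A$. If $w$ is the image of $1$, then $e=xw$ and $e'=yw$. ∎

**Proof of Theorem A(2).** The map $A\to B$ is injective and every ideal of $A$ is contracted from $B$. So $A$ is reduced and Noetherian.

Next we show that $A$ is normal. Let $s\in A$ be a nonzerodivisor and suppose $a/s$ is integral over $A$. Then

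$$a^n+c_1sa^{n-1}+\dots+c_ns^n=0$$

for some $c_j\in A$. The ring $B$ is a finite product of normal domains, and this equation shows that $s$ divides $a$ in each factor. (In a factor where $s$ vanishes, so does $a$.) Hence $a\in sB\cap A=sA$.

Now let $E=E(A/\mathfrak m)$ for a maximal ideal $\mathfrak m$. Cyclic purity says that $M\to M\otimes_AB$ is injective for every cyclic module $M$. By Lemma 3 and exactness of direct limits, $E\to E\otimes_AB$ is injective. By functoriality, this injection carries $N(A,\mathbf a,E)$ into $N(B,\mathbf a,E\otimes_AB)=0$. So $A$ satisfies (d). ∎

## 5. Étale algebras

**Lemma 4.** *Let $A\subseteq B$ be an étale extension of Noetherian normal domains, and let $J\subseteq B$ be a nonzero ideal. Then $JJ'=\mathfrak aB$ for some nonzero ideals $J'\subseteq B$ and $\mathfrak a\subseteq A$.*

*Proof.* Choose $f\in B[x]$ whose coefficients generate $J$. The fraction field of $B[x]$ is finite over that of $A[x]$. So $f$ satisfies a polynomial equation over $A[x]$ with nonzero constant term. This gives

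$$fg=h,\qquad g\in B[x],\quad 0\neq h\in A[x].$$

Let $L\subseteq B$ and $I\subseteq A$ be the ideals generated by the coefficients of $g$ and $h$ respectively. We claim that

$$IB\subseteq JL\subseteq \bar IB.\tag{$**$}$$

The first inclusion is clear. For the second, let $R=\bigoplus\overline{I^n}t^n$. By (F4) it is integrally closed in the normal domain $A[t]$, so it is normal. By flatness and (F2),

$$S=R\otimes_AB=\bigoplus_{n\ge 0}\overline{I^n}B\,t^n\subseteq B[t]$$

is a normal domain. Its fraction field contains $t$, because $I\neq0$.

Let $v$ be a valuation of that field which is nonnegative on $S$. For a polynomial in $x$, let $v$ denote the minimum value of its coefficients. If $b$ is a coefficient of $f$ and $c$ is a coefficient of $g$, Gauss's lemma gives

$$v(bct)\ \ge\ v(f)+v(tg)\ =\ v(th)\ \ge\ 0,$$

since $th\in S[x]$. A normal domain is the intersection of the valuation rings of its fraction field that contain it. Hence $bct\in S$, that is, $bc\in\bar IB$. This proves $(**)$.

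Choose $r$ with $(\bar I)^{r+1}=I(\bar I)^r$. Multiplying $(**)$ by $(\bar I)^r$ makes its outer terms equal. So we may take $J'=(\bar I)^rL$ and $\mathfrak a=(\bar I)^{r+1}$. ∎

**Proof of Theorem A(4).** Let $B$ be étale over a BDS $A$. Both rings are Noetherian and normal, so both are finite products of normal domains. By part (1) we may assume that both are domains. Then $A\to B$ is injective, being flat.

We verify (b) for a tuple generating an ideal $J\subseteq B$. If $J=0$, the summand $B/J$ gives the splitting. Otherwise write $JJ'=\mathfrak aB$ as in Lemma 4, and put

$$Y=\operatorname{Bl}_{\mathfrak a}\times_{\operatorname{Spec}A}\operatorname{Spec}B=\operatorname{Bl}_{\mathfrak aB}.$$

The map $A\to R\Gamma(\operatorname{Bl}_{\mathfrak a})$ splits, so $B\to R\Gamma(Y)$ splits by flat base change.

On the integral scheme $Y$, the product $(J\mathcal O_Y)(J'\mathcal O_Y)=\mathfrak a\mathcal O_Y$ is invertible. Hence $J\mathcal O_Y$ is invertible, and there is a $B$-morphism $Y\to\operatorname{Bl}_J$. By $(*)$, the map $B\to R\Gamma(\operatorname{Bl}_J)$ splits. Thus (b) holds. ∎

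This completes the proof of Theorem A.

## 6. A complement: regular residue extensions

Lyu proves the next result with ultrapowers, following [L2]. It is also a special case of [D, Corollary 3.3]. With Popescu's theorem, it follows quickly from the functoriality of $N$.

**Theorem B** ([L, Theorem 1.3]). *Let $(A,\mathfrak m,k)\to(B,\mathfrak n)$ be a regular homomorphism of Noetherian local rings with $\mathfrak n=\mathfrak mB$. If $A$ is a BDS, then so is $B$.*

*Proof.* The strict henselization $A^{\rm sh}$ is Noetherian and is a direct limit of étale $A$-algebras. So it is a BDS by Theorem A. Put $E=E(k)$. For any flat $A$-algebra $T$, the submodule of $E\otimes_AT$ killed by $\mathfrak m$ is $k\otimes_AT=T/\mathfrak mT$.

We claim that $N(T,\mathbf b,E\otimes_AT)=0$ for every smooth $A$-algebra $T$ and every tuple $\mathbf b$ in $T$. Otherwise this $\mathfrak m$-power torsion module contains a nonzero element $\xi\in T/\mathfrak mT$. Since $T/\mathfrak mT$ is reduced, $D(\xi)$ is a nonempty smooth $k$-scheme. It therefore has a $k^{\rm sep}$-point [St, Tag 056U].

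By Hensel's lemma for smooth algebras [EGA, 18.5.17], this point lifts to an $A$-algebra map $T\to A^{\rm sh}$. The image of $\xi$ in $k^{\rm sep}\subseteq E\otimes_AA^{\rm sh}$ is nonzero. By functoriality it lies in $N(A^{\rm sh},\mathbf b,E\otimes_AA^{\rm sh})=0$. This contradiction proves the claim.

By Popescu's theorem [St, Tag 07GC], $B$ is a direct limit of smooth $A$-algebras. Lemma 1 then gives $N(B,\mathbf b,E\otimes_AB)=0$ for every tuple $\mathbf b$ in $B$.

Finally, $E\otimes_AB$ is $\mathfrak n$-power torsion. By flatness,

$$\operatorname{Ext}^i_B(B/\mathfrak n,E\otimes_AB)=\operatorname{Ext}^i_A(k,E)\otimes_AB,$$

which is $B/\mathfrak n$ for $i=0$ and vanishes for $i>0$. So $E\otimes_AB$ is the injective hull of $B/\mathfrak n$, and $B$ satisfies (d). ∎
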